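\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\blambda}{\underline{\lambda}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Spectral gap and equidistribution for random flat bundles]{A short proof of the spectral gap and of equidistribution for random flat bundles}
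\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a cusped hyperbolic surface, let $\chi:\pi_1(X)\to U(n)$ be a Haar random representation, and let $\pi_{\blambda(n)}$ be the irreducible representation of $U(n)$ of signature $\blambda(n)\neq0$. Zargar proved that if $|\blambda(n)|\leq c\log n/\log\log n$, then with probability tending to $1$ the Laplacian of the flat bundle defined by $\pi_{\blambda(n)}\circ\chi$ has no spectrum below $\frac14-\varepsilon$. We give a short proof, valid whenever $|\blambda(n)|=o(\sqrt{n/\log n})$, that quotes no result from random matrix theory and constructs no parametrix. The required strong convergence estimate is derived from the eigenvalues of the Casimir operator, and is transferred to the surface by averaging over balls. We also give a short proof of Zargar's equidistribution theorem for images of closed geodesics, with an error term independent of the rank and with balanced signatures allowed.
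\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
Random objects often have nearly the same spectral gap as their universal cover. For regular graphs this is Friedman's theorem~\cite{Friedman}. For hyperbolic surfaces the value to aim for is $\frac14$, the bottom of the spectrum of the hyperbolic plane $\HH$, and Hide--Magee~\cite{HM} showed that random covers of a cusped surface have no new eigenvalues below $\frac14-\varepsilon$. Zargar~\cite{Zargar} proved the counterpart for random flat unitary bundles and applied it to the distribution of holonomies of closed geodesics. His proof rests on a deep strong convergence theorem of Bordenave--Collins~\cite{BC}. The purpose of this paper is to prove his two theorems, including their random matrix input, from textbook facts.

We keep the notation of~\cite{Zargar}. A \emph{cusped} hyperbolic surface is a non-compact quotient $X=\Gamma\backslash\HH$ of finite area, where $\Gamma\subset\PSL_2(\mathbb R)$ is discrete and torsion-free. The group $\Gamma=\pi_1(X)$ is free of finite rank, and we draw $\chi\in\Hom(\Gamma,U(n))$ by sending a free basis to independent Haar unitaries. A \emph{signature} is a vector $\blambda=(\lambda_1\geq\dots\geq\lambda_n)\in\mathbb Z^n$. It labels an irreducible unitary representation $(\pi_{\blambda},V_{\blambda})$ of $U(n)$, with normalized character $\chi_{\blambda}:=\tr\pi_{\blambda}/\dim V_{\blambda}$, and we put $|\blambda|:=\sum_i|\lambda_i|$. The Laplacian of the flat bundle defined by $\pi_{\blambda}\circ\chi$ is denoted by $\Delta_{\chi,\blambda}$. We consider sequences of signatures $\blambda(n)\in\mathbb Z^n$ such that, for large $n$,
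\begin{equation}\label{range}
0\neq|\blambda(n)|=o\left(\sqrt{n/\log n}\right).
\end{equation}

\begin{theorem}\label{gap}
Let $X$ be a cusped hyperbolic surface and assume~\eqref{range}. Then for every $\varepsilon>0$,
\[\mathbb P\left[\chi:\inf\Spec(\Delta_{\chi,\blambda(n)})\geq\frac14-\varepsilon\right]\xrightarrow{n\to\infty}1.\]
\end{theorem}

This contains~\cite[Thm.~1.2]{Zargar}, where $|\blambda(n)|\leq c\log n/\log\log n$. In the next statement, $\gamma$ runs over the oriented closed geodesics of $X$, and $\ell(\gamma)$ is the length. It holds whether or not one counts only primitive geodesics.

\begin{theorem}\label{equi}
For every cusped hyperbolic surface $X$ there is a constant $C_X$ such that, under~\eqref{range},
\[\mathbb P\Bigg[\chi:\ \bigg|\sum_{\ell(\gamma)\leq L}\chi_{\blambda(n)}(\chi(\gamma))\bigg|\leq C_Xe^{3L/4}\ \textup{ for all }L>0\Bigg]\xrightarrow{n\to\infty}1.\]
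\end{theorem}

The number $\pi_X(L)$ of terms is asymptotic to $e^L/L$. So if $T(n)\to\infty$, the average of $\chi_{\blambda(n)}(\chi(\gamma))$ over $\ell(\gamma)\leq\log T(n)$ is $O_X(T(n)^{-1/4}\log T(n))$ with probability tending to $1$. This implies~\cite[Thm.~1.7]{Zargar}. There the bound is $n^2\dim V_{\blambda(n)}T(n)^{-1/4+\varepsilon}$, and the signatures are required to be \emph{unbalanced}, meaning that their entries have nonzero sum.

Randomness enters only through the following estimate, which we prove in Section~\ref{random}. Let $\cK$ be a separable Hilbert space and let $B=(b_\gamma)_{\gamma\in\Gamma}$ be a finitely supported family of bounded operators on $\cK$. For a unitary representation $\rho$ of $\Gamma$, put
\[B(\rho):=\sum_{\gamma\in\Gamma}b_\gamma\otimes\rho(\gamma).\]
We write $\pi_\infty$ for the left regular representation of $\Gamma$.

\begin{theorem}\label{strong}
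Assume~\eqref{range}, and let the $b_\gamma$ be Hilbert--Schmidt. Then for every $\varepsilon>0$,
\[\mathbb P\left[\chi:\|B(\pi_{\blambda(n)}\circ\chi)\|\leq\|B(\pi_\infty)\|+\varepsilon\right]\xrightarrow{n\to\infty}1.\]
\end{theorem}

The idea is to let $\Gamma$ act on $V_{\blambda}$-valued polynomials in $\chi$, instead of studying one $\chi$ at a time. On polynomials of low degree, certain first order differential operators behave like the projections of $\ell^2(\Gamma)$ onto the words with a given first letter. This forces the action to obey the norm bounds of $\pi_\infty$. A high moment of $B(\pi_{\blambda}\circ\chi)$ involves only such polynomials, and so it is bounded without computing any integral over $U(n)$.

\subsection{Relation to other works}
The earlier arguments known to us consist of a strong convergence theorem and a transfer of that theorem to the Laplacian.

For the standard representation, strong convergence is due to Collins--Male~\cite{CM}, building on Haagerup--Thorbj{\o}rnsen~\cite{HT}. Bordenave--Collins~\cite{BC} reached $|\blambda|\leq c\log n/\log\log n$ using non-backtracking operators and a centered Weingarten calculus. Magee--de la Salle~\cite{MdlS} reached quasi-exponential dimensions using the polynomial method of Chen--Garza-Vargas--Tropp--van Handel~\cite{CGTH} and estimates for expected characters of words. Chen--Garza-Vargas--van Handel~\cite{CGH} improved this to all dimensions up to $\exp(n^{1/3-\delta})$. Our proof uses no Weingarten calculus, path counting, linearization or expansion in $1/n$. To our knowledge, both its main step, Proposition~\ref{paradox}, and the range~\eqref{range} are new.

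Several of its ingredients have precedents. Bandeira--Kunisky--Nizi\'c-Nikolac--Pesenti--Wang~\cite{BKNPW} prove matrix concentration inequalities by replacing a random matrix with a deterministic operator on polynomials, as we do. Shlyakhtenko~\cite{Shl} deduces strong convergence of matrices with $q$-Gaussian entries from approximate Cuntz relations, whose role is similar to that of Proposition~\ref{paradox}. The differentiation in the proof of that proposition is the one behind the Schwinger--Dyson equations, which Hastings~\cite{Hastings} applied to quantum expanders. Proposition~\ref{compare} is an approximate version of the known fact that representations of a free group realized on its boundary are weakly contained in $\pi_\infty$; see Kuhn~\cite{Kuhn} and Hebisch--Kuhn--Steger~\cite{HKS}. Its proof adapts the usual averaging along geodesics that shows the boundary action to be amenable~\cite[Ch.~5]{BO}.

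For the transfer, Zargar glues cuspidal and internal parametrices following~\cite{HM}. So do Hide~\cite{Hide}, who obtains a rate for the standard representation, and Ballmann--Mondal--Polymerakis~\cite{BMP}, who treat covers of general manifolds. For compact quotients there is a short argument, given in Magee's survey~\cite{Magee}. Closest to Section~\ref{minimal} is the work of Moy~\cite{Moy} on random covers, where the heat operator is cut sharply into an end part and an interior part. We use the same splitting, and we unfold the interior part as in~\cite{HM}. Taking a ball in place of the heat kernel removes all kernel estimates. Finally, Section~\ref{pgt} starts from Selberg's truncated kernel~\cite{Selberg}, but keeps the height of truncation finite, so that no scattering theory is needed.

\subsection{Outline of the paper}
Section~\ref{prelim} lists the classical facts that we use. Section~\ref{minimal} deduces Theorem~\ref{gap} from Theorem~\ref{strong}, and Section~\ref{random} proves Theorem~\ref{strong}. This completes the proof of the spectral gap. Sections~\ref{counting} and~\ref{pgt} prove Theorem~\ref{equi}, and Section~\ref{comments} explains why balanced signatures cause no difficulty.

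\section{Preliminaries}\label{prelim}
\subsection{Flat bundles}
We write $z=x+iy$ for points of $\HH$, $d$ for the distance, and $dz$ for the hyperbolic area. Fix a Dirichlet fundamental domain $F$ for $\Gamma$. If $\rho$ is a unitary representation of $\Gamma$ on a finite-dimensional space $V$, the sections of the flat bundle $E_\rho$ are the maps $u:\HH\to V$ with $u(\gamma z)=\rho(\gamma)u(z)$. Restriction to $F$ identifies $L^2(X;E_\rho)$ with $L^2(F)\otimes V$. The operator $-y^2(\partial_x^2+\partial_y^2)$ defines the self-adjoint Laplacian $\Delta_\rho\geq0$ on this space.

Each of the finitely many cusps has a coordinate in which it lies at $\infty$ and its stabilizer is generated by $z\mapsto z+1$. The regions $\mathbb Z\backslash\{y>1\}$ embed disjointly in $X$~\cite[\S4.4]{Buser}. For $Y\geq1$, removing their subsets $\{y>Y\}$ leaves a compact set $X_Y$. We write $\one_Y$ for multiplication by the indicator function of $X_Y$, or of its preimage in $\HH$.

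\subsection{Representation theory of $U(n)$}
For $\mu\in\mathbb Z^n$, let $\|\mu\|$ be the Euclidean norm and put
\[\kappa(\mu):=\|\mu\|^2+\sum_{i<j}(\mu_i-\mu_j).\]
Let $(Z_j)$ be an orthonormal basis of $\mathfrak u(n)$ for the real inner product $\tr(Z^*Z')$. We use the same letter for a representation and its derivative. The following facts belong to highest weight theory~\cite[Chs.~V, IX]{Knapp}.
\begin{enumerate}[(R1)]
\item The Casimir operator $-\sum_j\pi_\mu(Z_j)^2$ acts on $V_\mu$ as the scalar $\kappa(\mu)$.
\item The weights of $V_{\blambda}$ lie in the convex hull of the permutations of $\blambda$.
\item Each irreducible constituent of $V_\mu\otimes V_{\blambda}$ has signature $\mu+\beta$, with $\beta$ a weight of $V_{\blambda}$.
\item $V_{\blambda}$ embeds in a tensor product of $|\blambda|$ factors, each equal to $\mathbb C^n$ or its dual. Hence $\dim V_{\blambda}\leq n^{|\blambda|}$.
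\end{enumerate}

\subsection{Spectral theory and Selberg's transform}
Let $\Phi:[0,\infty)\to\mathbb R$ be bounded, measurable and compactly supported, and put
\begin{equation}\label{transform}
\begin{gathered}
k(z,w):=\Phi(2\cosh d(z,w)-2)=\Phi\left(\frac{|z-w|^2}{\Im z\,\Im w}\right),\\
g(v):=\int_{\mathbb R}\Phi(2\cosh v-2+x^2)\,dx,\qquad h(r):=\int_{\mathbb R}g(v)\cos(rv)\,dv.
\end{gathered}
\end{equation}
The operator $Ku(z):=\int_{\HH}k(z,w)u(w)\,dw$ multiplies the function $y^{1/2+ir}$ by $h(r)$, and
\begin{equation}\label{calculus}
K=h\Big(\sqrt{\Delta_\rho-\tfrac14}\Big)\quad\text{on }L^2(X;E_\rho).
\end{equation}
See~\cite{Selberg} and~\cite[\S1.8]{Iwaniec}. The twist by $\rho$ plays no role here. Indeed, by Green's formula the mean $M_R$ over circles of radius $R$ satisfies $M_R=1-\int_0^R\int_0^a\frac{\sinh b}{\sinh a}M_b\Delta\,db\,da$. Iterating expresses $M_R$ as the same entire function of $\Delta$ on the functions $y^{1/2+ir}$ and on sections with bounded spectral support.

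Two further facts are used only for Theorem~\ref{equi}. First, the trace of a trace class operator with continuous kernel is the integral of the kernel over the diagonal~\cite{Brislawn}. Second, we use the ordinary prime geodesic theorem~\cite[Ch.~10]{Iwaniec}. Identify oriented closed geodesics with hyperbolic conjugacy classes, and let $\ell_0(\gamma)$ be the length of the primitive geodesic underlying $\gamma$. There are finitely many numbers $1=s_0>s_1\geq\dots>\frac12$ such that, for $L\geq1$,
\begin{equation}\label{classical}
\sum_{\ell(\gamma)\leq L}\ell_0(\gamma)=\sum_j\frac{e^{s_jL}}{s_j}+O_X(Le^{3L/4}).
\end{equation}
In particular $\pi_X(L)\sim e^L/L$, and only $O_X(e^{L/2})$ of these geodesics are not primitive.

\section{Minimal eigenvalues of flat unitary bundles}\label{minimal}
For $R>0$ consider the operator
\[A_Ru(z):=\int_{d(z,w)\leq R}u(w)\,dw.\]
The functions attached to it by~\eqref{transform} are $g_R(v)=2\sqrt{2\cosh R-2\cosh v}$, supported on $[-R,R]$, and its cosine transform $h_R$. Put $Y:=e^R$. We bound $(1-\one_Y)A_R$ and $\one_YA_R$ in terms of $h_R(0)$.

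\subsection{Cuspidal part}
On each of $\HH$ and $\mathbb Z\backslash\HH$, the operator $A_R$ has a symmetric non-negative kernel and the positive eigenfunction $y^{1/2}$, with eigenvalue $h_R(0)$. By Schur's test,
\begin{equation}\label{schur}
\|A_R\|\leq h_R(0)\quad\text{on }L^2(\HH)\text{ and on }L^2(\mathbb Z\backslash\HH).
\end{equation}

\begin{lemma}\label{cusp}
For every $\rho$, we have $\|(1-\one_Y)A_R\|\leq h_R(0)$ on $L^2(X;E_\rho)$.
\end{lemma}
\begin{proof}
In the coordinate of a cusp, a ball of radius $R$ centered in $\{y>Y\}$ lies in $\{y>1\}$. Hence $|A_Ru|\leq A_R(|u|\one_{\{y>1\}})$ on $\{y>Y\}$. Apply~\eqref{schur} on $\mathbb Z\backslash\HH$, square, and sum over the disjoint cusps.
\end{proof}

\subsection{Internal part}
\begin{lemma}\label{internal}
There is a finitely supported family $B=(b_\gamma)$ of Hilbert--Schmidt operators on $L^2(F)$ such that $\one_YA_R=B(\rho)$ on $L^2(X;E_\rho)$ for every $\rho$, and $\|B(\pi_\infty)\|\leq h_R(0)$.
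\end{lemma}
\begin{proof}
Let $b_\gamma$ have the kernel $\one_Y(z)\one_{\{d(z,\gamma w)\leq R\}}$ on $F\times F$. It is Hilbert--Schmidt because $F$ has finite area. The part of $F$ over $X_Y$ is bounded, so its closed $R$-neighbourhood meets only finitely many tiles $\gamma F$, and all other $b_\gamma$ vanish. Splitting the integral defining $A_R$ over the tiles gives $\one_YA_R=B(\rho)$.

The unitary map $L^2(\HH)\to L^2(F\times\Gamma)$ sending $\phi$ to $(z,\alpha)\mapsto\phi(\alpha^{-1}z)$ likewise identifies $\one_YA_R$ on $L^2(\HH)$ with $B(\pi_\infty)$. Now use~\eqref{schur}.
\end{proof}

\subsection{Proof of Theorem~\ref{gap}}
We have $g_R\leq2e^{R/2}$ everywhere, and $g_R(v)\geq2\sqrt{e^R-2e^{R-1}}\geq e^{R/2}$ for $|v|\leq R-1$. For $R\geq2$ and $\theta\geq\sqrt\varepsilon$, it follows that
\[h_R(0)\leq4Re^{R/2},\qquad h_R(i\theta)\geq e^{R/2}\cosh\big(\sqrt\varepsilon(R-2)\big).\]
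Fix $R$ so large that $h_R(i\theta)>3h_R(0)$ for all $\theta\geq\sqrt\varepsilon$, and let $\rho=\pi_{\blambda(n)}\circ\chi$. By Lemma~\ref{internal} and Theorem~\ref{strong}, $\|\one_YA_R\|\leq2h_R(0)$ with probability tending to $1$. On this event Lemma~\ref{cusp} gives $\|A_R\|\leq3h_R(0)$. By~\eqref{calculus}, no number $\frac14-\theta^2$ with $\theta\geq\sqrt\varepsilon$ lies in the spectrum of $\Delta_\rho$. \qed

\section{Random matrix theory estimates}\label{random}
We now prove Theorem~\ref{strong}. Abbreviate $\blambda=\blambda(n)$, $\pi=\pi_{\blambda}$ and $V=V_{\blambda}$, and take $n$ so large that $0<|\blambda|\leq n$. Let $\cA$ consist of the free generators of $\Gamma$ and their inverses, and let $|\gamma|$ be the word length. The formula
\[(\gamma f)(\chi):=\pi(\chi(\gamma))f(\chi)\]
defines a unitary representation $\widehat\rho$ of $\Gamma$ on $\cH:=L^2(\Hom(\Gamma,U(n));V)$.

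Let $W_t$ be the space of scalar functions of $\chi$ spanned by the products of at most $t$ entries of the matrices $\pi(\chi(a))$, $a\in\cA$. Put $\cH_t:=W_t\otimes V$. These subspaces of $\cH$ are finite-dimensional and increasing, $\cH_0$ consists of the constants, and $\gamma\cH_t\subset\cH_{t+|\gamma|}$.

\subsection{A paradoxical decomposition}
\begin{lemma}\label{casimir}
Let $\sigma$ be a finite-dimensional unitary representation of $U(n)$ whose weights have norm at most $M\|\blambda\|$. Then
\[P(\sigma):=\frac1{\kappa(\blambda)}\sum_j\sigma(Z_j)\otimes\pi(Z_j)\]
is self-adjoint, and its eigenvalues lie within $M|\blambda|/n$ of $[0,1]$.
\end{lemma}
\begin{proof}
Each summand is a tensor product of two skew-adjoint operators, and so is self-adjoint. We may assume that $\sigma=\pi_\mu$ is irreducible. By (R1), the Casimir operator of $\sigma\otimes\pi$ equals $\kappa(\mu)+\kappa(\blambda)-2\kappa(\blambda)P(\sigma)$. By (R1) and (R3), each eigenvalue of $P(\sigma)$ therefore has the form
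\[\frac{\kappa(\mu)+\kappa(\blambda)-\kappa(\mu+\beta)}{2\kappa(\blambda)}=\frac{\kappa(\blambda)-\kappa(\beta)}{2\kappa(\blambda)}-\frac{\langle\mu,\beta\rangle}{\kappa(\blambda)}\]
for a weight $\beta$ of $V$. By (R2) and convexity, $\|\beta\|\leq\|\blambda\|$ and $|\kappa(\beta)|\leq\|\beta\|^2+\sum_{i<j}|\beta_i-\beta_j|\leq\kappa(\blambda)$. So the first term on the right lies in $[0,1]$, and the second has absolute value at most $M\|\blambda\|^2/\kappa(\blambda)$.

At least $n-|\blambda|$ entries of $\blambda$ vanish, whence $\kappa(\blambda)\geq\|\blambda\|^2+|\blambda|(n-|\blambda|)$. Since $\|\blambda\|\leq|\blambda|$, we get $\|\blambda\|^2/\kappa(\blambda)\leq|\blambda|/n$.
\end{proof}

The model for the next proposition is $\ell^2(\Gamma)$, with $P_a$ the projection onto the reduced words beginning with $a$, and $P_0$ the projection onto the empty word.

\begin{proposition}\label{paradox}
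There are operators $P_a$, $a\in\cA\cup\{0\}$, on $\bigcup_t\cH_t$ that preserve each $\cH_t$, are self-adjoint on it, and satisfy
\begin{enumerate}[(i)]
\item $P_0+\sum_{a\in\cA}P_a=1$;
\item $P_a+aP_{a^{-1}}a^{-1}=1$ for $a\in\cA$;
\item $P_a\geq-2t|\blambda|/n$ on $\cH_t$ for $a\in\cA\cup\{0\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a\in\cA$, let $g\in U(n)$ act on $\Hom(\Gamma,U(n))$ by replacing $\chi(a)$ with $g\chi(a)$ and leaving $\chi(b)$ unchanged for $b\in\cA\setminus\{a^{\pm1}\}$. This preserves the measure, and it induces a unitary representation $\sigma_a$ of $U(n)$ on each $W_t$. The $\sigma_a$ commute with one another, as left and right multiplications commute. Hence $\sigma(g):=\prod_a\sigma_a(g)$ is also a representation, with derivative $\sigma(Z)=\sum_a\sigma_a(Z)$. Define
\[P_a:=P(\sigma_a)\quad(a\in\cA),\qquad P_0:=1-P(\sigma).\]
Then (i) holds.

In a weight basis of $V$, each entry of $\pi(\chi(b))$, $b\in\cA$, is a weight vector for every $\sigma_a$ and for $\sigma$. Its weight is $0$, $\pm\beta$ or $\beta-\beta'$, where $\beta,\beta'$ are weights of $V$. So all weights on $W_t$ have norm at most $2t\|\blambda\|$, and Lemma~\ref{casimir} gives (iii).

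For (ii), regard $f$ as a function of $U=\chi(a)$ with the other generators fixed, and let $\partial$ denote $d/d\tau$ at $\tau=0$. Then
\[\kappa(\blambda)P_af(U)=\sum_j\pi(Z_j)\,\partial f(e^{-\tau Z_j}U),\qquad \kappa(\blambda)P_{a^{-1}}f(U)=\sum_j\pi(Z_j)\,\partial f(Ue^{\tau Z_j}).\]
These sums do not depend on the orthonormal basis, so at the point $U$ we may evaluate the first in the basis $(UZ_jU^{-1})$. Applying it to $(af)(U)=\pi(U)f(U)$, we obtain from the product rule and (R1)
\[\kappa(\blambda)P_a(af)(U)=\pi(U)\sum_j\pi(Z_j)\,\partial\big[\pi(e^{-\tau Z_j})f(Ue^{-\tau Z_j})\big]=\kappa(\blambda)\,\pi(U)\big(f-P_{a^{-1}}f\big)(U).\]
Thus $P_aa=a-aP_{a^{-1}}$, which is (ii).
\end{proof}

\subsection{Comparison with the regular representation}
\begin{proposition}\label{compare}
Fix a finitely supported family $B=(b_\gamma)$ of bounded operators on $\cK$. If $t=t(n)\geq1$ and $t|\blambda|/n\to0$, then the restriction of $B(\widehat\rho)$ to $\cK\otimes\cH_t$ has norm at most $\|B(\pi_\infty)\|+o(1)$.
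\end{proposition}
\begin{proof}
We construct a map $J$ into a multiple of $\pi_\infty$ that is almost isometric and almost equivariant. Fix an integer $m\geq2$. Let $S_a:=|P_a|^{1/2}$, defined compatibly on the spaces $\cH_t$. For a unit vector $f\in\cH_t$, put
\[q(x,a):=\|S_ax^{-1}f\|^2,\qquad(x,a)\in\Gamma\times(\cA\cup\{0\}).\]
For each fixed $x$, part (iii) of Proposition~\ref{paradox} on $\cH_{t+|x|}$ gives $q(x,a)=\langle P_ax^{-1}f,x^{-1}f\rangle+o(1)$ as $n\to\infty$, uniformly in $f$. Only finitely many $x$, depending on $m$ and $B$, will occur. Parts (i) and (ii) become
\[q(x,0)+\sum_{a\in\cA}q(x,a)=1+o(1),\qquad q(x,a)+q(xa,a^{-1})=1+o(1)\quad(a\in\cA).\]

Think of $(x,0)$ as the vertex $x$ of the Cayley tree of $\Gamma$, and of $(x,a)$ as the oriented edge from $x$ to $xa$. For a finite subtree $D$, let $D^*$ consist of the vertices of $D$ and the oriented edges leaving $D$. Sum the first relation over the vertices of $D$, and subtract the second once for each unoriented edge of $D$. A finite tree has one more vertex than it has edges, so
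\begin{equation}\label{euler}
\sum_{D^*}q=1+o(1).
\end{equation}

Let $D_j(y)$ be the ball of radius $j$ about $y\in\Gamma$, and put
\[\omega_y:=\frac1m\sum_{j=0}^{m-1}\one_{D_j(y)^*}.\]
At a vertex $x$, this equals $\max(0,1-|y^{-1}x|/m)$. At an oriented edge, it equals $1/m$ if the edge points away from $y$ and starts in $D_{m-1}(y)$, and $0$ otherwise. If $y$ and $y'$ are adjacent, then
\[\omega_y-\omega_{y'}\leq\frac1m\left(\one_{D_0(y)^*}+\one_{D_{m-1}(y)^*}\right).\]
This is clear at vertices. For edges, note that an edge pointing away from $y$ and starting at distance between $1$ and $m-2$ from $y$ also points away from $y'$ and starts in $D_{m-1}(y')$. Exchanging $y$ and $y'$ and using~\eqref{euler}, we get $\sum|\omega_y-\omega_{y'}|q\leq4/m+o(1)$. Writing $e$ for the identity, \eqref{euler} and the triangle inequality now give, for each fixed $\gamma$,
\begin{equation}\label{folner}
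\sum\omega_eq=1+o(1),\qquad\sum|\omega_{\gamma^{-1}}-\omega_e|\,q\leq\frac{4|\gamma|}m+o(1).
\end{equation}

Define a linear map $J$ from $\bigcup_t\cH_t$ to $\ell^2(\Gamma\times(\cA\cup\{0\});\cH)$ by
\[(Jf)(x,a):=\omega_e(x,a)^{1/2}S_ax^{-1}f.\]
Left translation of $x$ makes the target a multiple of $\pi_\infty$, which we denote by the same symbol. We have
\[(\pi_\infty(\gamma)^{-1}J\gamma f)(x,a)=(J\gamma f)(\gamma x,a)=\omega_{\gamma^{-1}}(x,a)^{1/2}S_ax^{-1}f.\]
Since $(\sqrt s-\sqrt{s'})^2\leq|s-s'|$, the estimates~\eqref{folner} give
\[\|Jf\|=1+o(1),\qquad\|J\gamma f-\pi_\infty(\gamma)Jf\|\leq2\sqrt{|\gamma|/m}+o(1),\]
uniformly over unit vectors $f\in\cH_t$.

The same holds on $\cH_{t+N}$, where $N$ bounds the word lengths in the support of $B$, because $t+N$ also satisfies the hypothesis. These bounds are operator inequalities, so they persist after tensoring with the identity of $\cK$. For a unit vector $\xi\in\cK\otimes\cH_t$ we conclude that
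\[(1-o(1))\|B(\widehat\rho)\xi\|\leq\|JB(\widehat\rho)\xi\|\leq\|B(\pi_\infty)\|+\frac2{\sqrt m}\sum_\gamma\sqrt{|\gamma|}\,\|b_\gamma\|+o(1).\]
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{strong}}
The operator $B(\rho)^*B(\rho)$ is again given by a finitely supported Hilbert--Schmidt family independent of $\rho$. So we may assume that $B(\rho)$ is self-adjoint for every $\rho$. Let $N\geq1$ bound the word lengths in the support of $B$, and put
\[p:=\lceil\sqrt{n\log n}\,\rceil,\qquad M:=\|B(\pi_\infty)\|+\varepsilon/2.\]
By~\eqref{range} and (R4), we have $p|\blambda|/n\to0$ and $\dim V=e^{o(p)}$. By Proposition~\ref{compare}, $B(\widehat\rho)$ has norm at most $M$ on $\cK\otimes\cH_{pN}$ for large $n$.

Let $\xi$ run over an orthonormal basis of $\cK\otimes V=\cK\otimes\cH_0$. The vector $B(\widehat\rho)^j\xi$ is the function $\chi\mapsto B(\pi\circ\chi)^j\xi$, and it lies in $\cK\otimes\cH_{jN}$. Therefore
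\begin{align*}
\mathbb E\|B(\pi\circ\chi)\|^{2p+2}&\leq\mathbb E\|B(\pi\circ\chi)^{p+1}\|_{\HS}^2=\sum_\xi\|B(\widehat\rho)^{p+1}\xi\|^2\\
&\leq M^{2p}\sum_\xi\|B(\widehat\rho)\xi\|^2=M^{2p}\,\mathbb E\|B(\pi\circ\chi)\|_{\HS}^2\leq M^{2p}\Big(\sum_\gamma\|b_\gamma\|_{\HS}\Big)^2\dim V.
\end{align*}
By Markov's inequality, the probability that $\|B(\pi\circ\chi)\|>M+\varepsilon/2$ is at most $e^{o(p)}\big(\frac M{M+\varepsilon/2}\big)^{2p}$, which tends to $0$. \qed

\section{Counting eigenvalues}\label{counting}
In this section and the next, $\rho$ is any unitary representation of $\Gamma$ of finite dimension $D$, and implied constants depend only on $X$. Let $\Pi_T$ be the spectral projection of $\Delta_\rho$ onto $[0,\frac14+T^2]$. The following bound counts the spectrum, discrete or continuous, according to its mass in $X_Y$.

\begin{lemma}\label{weyl}
For $T\geq1$ and $Y\geq2$, we have $\|\one_Y\Pi_T\|_{\HS}^2=O(DT^2\log Y)$.
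\end{lemma}
\begin{proof}
Take $R=1/T$. If $r\in[0,T]\cup i[0,\frac12]$, then $\cos(rv)\geq\frac12$ for $|v|\leq R$. Since $g_R(v)\geq2\sqrt{R^2-v^2}$, this gives $h_R(r)\geq R^2$. By~\eqref{calculus}, $\Pi_T=A_RC$ for an operator $C$ of norm at most $R^{-2}$. It thus suffices to show that $\|\one_YA_R\|_{\HS}^2=O(DR^2\log Y)$.

The kernel of $A_R$ at $(z,w)\in F\times F$ is the sum of the unitaries $\rho(\gamma)$ with $d(z,\gamma w)\leq R$. The number of terms is at most $\nu(z):=\#\{\gamma:d(z,\gamma z)\leq2\}$, and its integral over $w\in F$ is the area $O(R^2)$ of a ball of radius $R$. Hence
\[\|\one_YA_R\|_{\HS}^2=O\Big(DR^2\int_{X_Y}\nu(z)\,dz\Big).\]
The function $\nu$ is bounded on compact sets. At height $y>e^2$ in a cusp only the translations contribute to it, so $\nu=O(y)$ there. The integral is therefore $O(\log Y)$.
\end{proof}

\section{A uniform prime geodesic theorem}\label{pgt}
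Theorem~\ref{equi} follows from Theorem~\ref{gap} with $\varepsilon=\frac1{16}$ and the next proposition, which involves no randomness.

\begin{proposition}\label{uniform}
If $\inf\Spec(\Delta_\rho)\geq\frac3{16}$, then $\sum_{\ell(\gamma)\leq L}\tr\rho(\gamma)=O(De^{3L/4})$ for all $L>0$.
\end{proposition}
\begin{proof}
We may assume that $L\geq2$. Put $\delta:=e^{-L/4}$ and $Y:=e^{L+1}$. Fix a smooth even function $\phi\geq0$ of integral $1$ supported in $[-1,1]$, and let $g$ be the convolution of $\one_{[-L,L]}$ with $\delta^{-1}\phi(\cdot/\delta)$. Define $Q$ and $\Phi$ on $[0,\infty)$ by
\[Q(2\cosh v-2):=g(v),\qquad\Phi(s):=-\frac1\pi\int_{\mathbb R}Q'(s+x^2)\,dx.\]
Polar coordinates give $\int_{\mathbb R}\Phi(s+x^2)\,dx=Q(s)$, so $\Phi$ and $g$ are related as in~\eqref{transform}. Let $k$, $h$ and $K$ be the associated kernel, transform and operator. The function $Q$ is smooth and non-increasing, equals $1$ on $[0,1]$, and vanishes beyond $2\cosh(L+1)-2\leq Y$. Hence $\Phi$ is smooth, non-negative and supported in $[0,Y]$, with $\Phi(0)\leq1$, and $k(z,w)=0$ for $d(z,w)\geq L+1$. We estimate the trace of $\one_YK\one_Y$ in two ways.

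\emph{Spectral side.} By hypothesis, the spectral parameters $r$ lie in $[0,\infty)\cup i[0,\frac14]$, where $h(r)=O(e^{L/4})$. For $r\geq1$ we also have
\[h(r)=\frac{2\sin(Lr)}r\,\widehat\phi(\delta r)=O\big(r^{-1}(1+\delta r)^{-2}\big).\]
Decompose $K$ using the projections $\Pi_1$ and $\Pi_{2^j}-\Pi_{2^{j-1}}$, $j\geq1$. By~\eqref{calculus} and Lemma~\ref{weyl}, the trace norm of $\one_YK\one_Y$ is
\begin{equation}\label{spectral}
O\Big(DL\Big(e^{L/4}+\sum_{j\geq1}\frac{2^j}{(1+\delta2^j)^2}\Big)\Big)=O(DLe^{L/4}).
\end{equation}

\emph{Geometric side.} The trace equals $\int_{X_Y}\sum_\gamma k(z,\gamma z)\tr\rho(\gamma)\,dz$. After unfolding, the conjugacy class of $\gamma$ contributes
\[\tr\rho(\gamma)\int_{\Gamma_\gamma\backslash\HH}\one_Y(z)k(z,\gamma z)\,dz,\]
where $\Gamma_\gamma$ is the centralizer. The identity contributes $D\Phi(0)\area(X_Y)=O(D)$.

The parabolic classes are those of $z\mapsto z+m$, $m\neq0$, at the various cusps. Since $\int_{\mathbb R}\Phi(x^2)\,dx=1$, the contribution of one cusp has absolute value at most
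\[D\sum_{m\neq0}\int_0^Y\Phi\Big(\frac{m^2}{y^2}\Big)\frac{dy}{y^2}=D\sum_{m\neq0}\frac1{|m|}\int_{|m|/Y}^\infty\Phi(x^2)\,dx\leq D\sum_{1\leq m\leq Y^{3/2}}\frac1m=O(DL).\]

If $z$ has height greater than $Y$ in a cusp and $k(z,\gamma z)\neq0$, then $\gamma z$ has height greater than $1$ in the same coordinate, so $\gamma$ fixes that cusp. For hyperbolic $\gamma$ we may therefore omit the factor $\one_Y$. Conjugate $\gamma$ to $z\mapsto e^\ell z$, so that $\Gamma_\gamma$ has the fundamental domain $1\leq y<e^{\ell_0}$. Replacing $x$ by $xy$, the integral becomes
\[\ell_0\int_{\mathbb R}\Phi\big(4\sinh^2(\ell/2)(1+x^2)\big)\,dx=\frac{\ell_0\,g(\ell)}{2\sinh(\ell/2)}.\]
Comparing with~\eqref{spectral}, we obtain the following bound for the sum over all closed geodesics:
\[\sum_\gamma\frac{\ell_0(\gamma)\tr\rho(\gamma)}{2\sinh(\ell(\gamma)/2)}\,g(\ell(\gamma))=O(DLe^{L/4}).\]

\emph{Removing the weights.} On $[0,\infty)$, the functions $g$ and $\one_{[0,L]}$ differ by at most $1$, and only on $[L-\delta,L+\delta]$. By~\eqref{classical}, the sum of $\ell_0(\gamma)$ over the geodesics with length in this interval is $O(\delta e^L+Le^{3L/4})=O(Le^{3L/4})$. Consequently
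\[S(L):=\sum_{\ell(\gamma)\leq L}\frac{\ell_0(\gamma)\tr\rho(\gamma)}{2\sinh(\ell(\gamma)/2)}=O\big(D(1+L)e^{L/4}\big),\]
a bound that is trivially valid for $L<2$ as well. The function $\psi(v):=2\sinh(v/2)/v$ and its derivative are $O(e^{v/2}/(1+v))$ for $v>0$. Partial summation gives
\[\sum_{\ell(\gamma)\leq L}\frac{\ell_0(\gamma)}{\ell(\gamma)}\tr\rho(\gamma)=\psi(L)S(L)-\int_0^L\psi'(v)S(v)\,dv=O(De^{3L/4}).\]
The weight $\ell_0/\ell$ is $1$ on primitive geodesics, and there are only $O(e^{L/2})$ others. This proves the proposition with either convention for counting geodesics.
\end{proof}

\section{Comments on the balanced case}\label{comments}
In~\cite{Zargar}, the signatures in the equidistribution theorem are taken to be unbalanced so that, almost surely, no cusp holonomy has the eigenvalue $1$. This removes the continuous spectrum, and with it the scattering determinant, from the trace formula. One must then also bound the eigenvalues of these holonomies away from $1$, which is the source of the factor $n^2$ there.

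Neither issue arises above. A kernel of radius $L+1$ sees closed geodesics only up to height $e^{L+1}$, and up to that height the cusps cost a factor $O(L)$ whatever their holonomies are. The argument gives no information about the scattering determinants themselves, and it does not address the questions about them raised in~\cite[\S8]{Zargar}.

\end{document}
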